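\documentclass{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inv}{inv}

\title{An elementary proof of some $p$-adic integral identities for Hall-Littlewood polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Venkateswaran showed that four families of torus integrals of Hall-Littlewood polynomials compute volumes in $p$-adic groups. Her proof rests on the explicit spherical functions and Plancherel theorems of Offen and of Hironaka and Sato. We give a direct proof of all four identities that uses none of these. We compute the first Hecke operator by counting lines in a finite vector space, and we compute the other generators only far from the walls of the Weyl chamber. A short uniqueness lemma for commuting difference operators does the rest. Apart from linear algebra, the only $p$-adic input is the Satake isomorphism for the general linear group.
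\end{abstract}

\maketitle

\section{Introduction}

The average of a character over a compact subgroup is the dimension of the space of vectors that the subgroup fixes. For the symplectic and orthogonal subgroups of the unitary group, this turns classical branching rules into integral identities for Schur functions. Rains and Vazirani \cite{RV} extended these identities to Macdonald polynomials. Venkateswaran proved the Hall-Littlewood cases combinatorially in \cite{V1}, and showed in \cite{V} that several of them are again averages over subgroups, now of $p$-adic groups. The purpose of this paper is to give a simpler proof of the main theorem of \cite{V}.

Let $F$ be a non-archimedean local field with uniformizer $\varpi$, whose residue field has odd cardinality $p$ (not necessarily prime). Let $E=F(\sqrt a)$, where $a$ is a unit that is not a square, and denote conjugation in $E$ by a bar. In each of the following cases $G$ acts on row vectors from the right, and $H$ is the subgroup that commutes with an operator $\sigma$ or preserves a form $\omega$. We write $w_n$ for the antidiagonal $n\times n$ permutation matrix.

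\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
 & $G$ & $H$ & Structure\\ \hline
\textbf{Case 1} & $Gl_{2n}(F)$ & $Gl_n(E)$ & $\sigma v=v\left(\begin{smallmatrix}0&w_n\\ aw_n&0\end{smallmatrix}\right)$\\ \hline
\textbf{Case 2} & $Gl_{2n}(E)$ & $Gl_{2n}(F)$ & $\sigma v=\bar v$\\ \hline
\textbf{Case 3} & $Gl_{2n}(F)$ & $Sp_{2n}(F)$ & $\omega(u,v)=u\left(\begin{smallmatrix}0&I_n\\ -I_n&0\end{smallmatrix}\right)v^{t}$\\ \hline
\textbf{Case 4} & $Gl_{2n}(F)$ & $Gl_n(F)\times Gl_n(F)$ & $\sigma v=v\left(\begin{smallmatrix}I_n&0\\ 0&-I_n\end{smallmatrix}\right)$\\ \hline
\end{tabular}
\end{center}

Write $G=Gl_{2n}(\FF)$. Let $\OO$ be the ring of integers of $\FF$, let $q$ be the size of its residue field, and let $K=Gl_{2n}(\OO)$. Haar measure on $H$ gives $H\cap K$ volume one, and $c_\lambda$ is the indicator function of $K\diag(\varpi^{\lambda_1},\dots,\varpi^{\lambda_{2n}})K$. Put $g_\mu=\diag(1,\dots,1,\varpi^{-\mu_n},\dots,\varpi^{-\mu_1})$. In Cases 2 and 4, let $k_0\in K$ be any matrix whose rows satisfy $\sigma v_i=\pm v_{2n+1-i}$ for $i\le n$. Set
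\[
\rho_1=(n+\tfrac12-i)_{i=1}^{n},\qquad \rho_2=(n+\tfrac12-j)_{j=1}^{2n},\qquad \rho_3=(n+1-2i)_{i=1}^n .
\]
To each case we attach the following data, where $P_\mu$ is a Hall-Littlewood polynomial and $K^{BC_n}_\mu$ is the Hall-Littlewood limit of a Koornwinder polynomial.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $q$ & $y=(y_1,\dots,y_{2n})$ & $Q_\mu(x)$ & $\rho$ & $g$\\ \hline
\textbf{Case 1} & $p$ & $(x_i^{\pm1})$ & $K^{BC_n}_\mu(x;p^{-1};p^{-1/2},-p^{-1/2},0,0)$ & $\rho_1$ & $g_\mu$\\ \hline
\textbf{Case 2} & $p^2$ & $(x_i^{\pm1})$ & $K^{BC_n}_\mu(x;p^{-2};1,p^{-1},0,0)$ & $\rho_1$ & $g_\mu k_0$\\ \hline
\textbf{Case 3} & $p$ & $(p^{\pm1/2}x_i)$ & $P^{(n)}_\mu(x;p^{-2})$ & $\rho_3$ & $g_{-\mu}$\\ \hline
\textbf{Case 4} & $p$ & $(x_i^{\pm1})$ & $K^{BC_n}_\mu(x;p^{-1};p^{-1/2},p^{-1/2},0,0)$ & $\rho_1$ & $g_\mu k_0$\\ \hline
\end{tabular}
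\end{center}

\noindent Let $\Delta$ be the orthogonality density of the $Q_\mu$ on the $n$-torus $T$ (see Section 2), and let $dT$ be Haar probability measure. Define $V_\mu$ by $1/V_\mu=\int_T Q_\mu(x)Q_\mu(x^{-1})\Delta\,dT$, and put $Z=\int_T\Delta\,dT=1/V_0$.

\begin{theorem}[{\cite[Theorem 1.3]{V}}]\label{main}
Let $\lambda$ and $\mu$ be partitions with at most $2n$ and $n$ parts, respectively. In each of the four cases,
\begin{equation}\label{identity}
\frac1Z\int_T P^{(2n)}_\lambda(y;q^{-1})\,Q_\mu(x^{-1})\,\Delta\,dT
= q^{\langle\mu,\rho\rangle-\langle\lambda,\rho_2\rangle}\,\frac{V_0}{V_\mu}\int_H c_\lambda(gh)\,dh .
\end{equation}
\end{theorem}

\noindent In Cases 1, 2 and 4 one has $Q_\mu(x^{-1})=Q_\mu(x)$. Our proof also allows negative parts in $\lambda$, and in $\mu$ in Case 3.

The proof in \cite{V} quotes the relative spherical functions of $G/H$, the volumes of its $K$-orbits and its Plancherel measure. These were determined by Offen \cite{O} in Cases 1, 2 and 4, using the Casselman-Shalika method, and by Hironaka and Sato \cite{HS} in Case 3. Sakellaridis \cite{S} has developed a general theory for split groups. The work closest to ours is that of Corato-Zanarella. In \cite{CZ1} he recovers the spherical transform of \cite{HS} by counting, orbit by orbit, all lattices between $\varpi L$ and $L$ for an arbitrary lattice $L$, and matching the result with straightening relations. In \cite{CZ2}, which treats unitary, orthogonal and symplectic $G$, he uses commutation with one small Hecke operator to extend generic formulas for the others. The details of these \emph{extension arguments} depend on the operator and on the straightening relations.

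We borrow both the use of straightening relations and the idea of extending by commutation from these two papers. Our observation is that for $Gl_{2n}$ the extension follows from a single short lemma, Lemma \ref{unique}, whose proof involves neither the straightening relations nor the values of any coefficients. Near the walls we then have to count only lines, and Cases 1, 2 and 4 differ only in how many lines are stable under $\sigma$. No principal series, functional equations, orbit volumes, Plancherel theorem or $q$-binomial identities are needed.

Section 2 sets up the polynomials and the lattices. Section 3 proves Theorem \ref{main}. Section 4 uses the same language to shorten the proof of the vanishing criterion of \cite{V}.

\section{Background}

\subsection{Symmetric function theory}
In Case 3, let $W=S_n$ and let $\Lambda$ be the set of weakly decreasing vectors in $\ZZ^n$. In the other cases, let $W$ be the group of signed permutations and let $\Lambda\subset\ZZ^n$ be the set of partitions. Each $\alpha\in\ZZ^n$ has a unique $W$-conjugate $\alpha^+\in\Lambda$. Write $\alpha\le\beta$ if all partial sums of $\beta-\alpha$ are nonnegative and, in Case 3, its total sum is zero. Then $\alpha\le\alpha^+$, and intervals for this order are finite. The unit vectors of $\ZZ^n$ are $\ve_1,\dots,\ve_n$.

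In Case 3, put $t=q^{-2}$ and
\[
\Phi(x)=\prod_{i<j}\frac{1-tx_j/x_i}{1-x_j/x_i}.
\]
In Cases 1, 2 and 4, put $\kappa=0$, $p+1$ and $2$, respectively. The Koornwinder parameters in the table are then $t=q^{-1}$, $t_0=q^{-1/2}$ and $t_1=(\kappa-1)q^{-1/2}$, and we put
\[
\Phi(x)=\prod_i\frac{(1-t_0/x_i)(1-t_1/x_i)}{1-x_i^{-2}}\prod_{i<j}\frac{1-tx_j/x_i}{1-x_j/x_i}\cdot\frac{1-t/(x_ix_j)}{1-1/(x_ix_j)} .
\]
In all cases the density is $\Delta=1/\big(|W|\,\Phi(x)\Phi(x^{-1})\big)$. The function $1/\Phi(x^{-1})$ is a power series in monomials $x^\beta$ with $\beta\ge0$. It has constant term $1$ and converges absolutely on $T$; in Case 2 the factors with $t_1=1$ cancel.

Let $\mathcal A$ be the ring of $W$-invariant Laurent polynomials in $x_1,\dots,x_n$. The $Q_\mu$, for $\mu\in\Lambda$, form the unique basis of $\mathcal A$ that is orthogonal for
\[
(f_1,f_2)=\int_Tf_1(x)f_2(x^{-1})\Delta\,dT
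\]
and such that $Q_\mu-x^\mu$ involves only monomials $x^\alpha$ with $\alpha<\mu$; see \cite[Ch.~III]{M} and \cite[\S10]{M2}. In particular $Q_\mu(x^{-1})=Q_{(-\mu)^+}(x)$.

For every $\alpha\in\ZZ^n$ define
\[
R_\alpha=\sum_{w\in W}w\big(x^\alpha\Phi(x)\big),\qquad U_\alpha=q^{-\langle\alpha,\rho\rangle}R_\alpha .
\]
These lie in $\mathcal A$, because $R_\alpha$ is an alternating Laurent polynomial divided by the Weyl denominator. The following facts are standard, and we include their proofs.

\begin{lemma}\label{poly}
\hfill
\begin{enumerate}
\item $R_\alpha$ is a linear combination of the $Q_\nu$ with $\alpha\le\nu\le\alpha^+$. For $\mu\in\Lambda$ we have $R_\mu=V_\mu Q_\mu$.
\item $U_{(\dots,m,m+1,\dots)}=U_{(\dots,m+1,m,\dots)}$.
\item In Cases 1, 2 and 4, $U_{(\dots,-1)}=\kappa\,U_{(\dots,0)}+(1-\kappa)\,U_{(\dots,1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each factor of $\Phi$ is a rational function of one monomial, regular at both $0$ and $\infty$. Hence every $w\Phi$ expands as a formal series in monomials $x^\beta$ with $\beta\le0$. So all exponents in $R_\alpha$ are at most $\alpha^+$, and only $Q_\nu$ with $\nu\le\alpha^+$ occur. By $W$-invariance,
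\[
(R_\alpha,Q_\nu)=\int_T\frac{x^\alpha Q_\nu(x^{-1})}{\Phi(x^{-1})}\,dT .
\]
This is $0$ unless $\alpha\le\nu$, and it is $1$ if $\alpha=\nu$.

(2) If $\alpha_i=\alpha_{i+1}$, then $x^\alpha(x_{i+1}-tx_i)\Phi$ changes sign when $x_i$ and $x_{i+1}$ are exchanged, so its sum over $W$ is zero. Thus $R_{\alpha+\ve_{i+1}}=tR_{\alpha+\ve_i}$. Now use $t=q^{\langle\ve_{i+1}-\ve_i,\rho\rangle}$.

(3) If $\alpha_n=0$, then $x^\alpha x_n^{-1}(1-t_0x_n)(1-t_1x_n)\Phi$ changes sign when $x_n$ is inverted. Thus $R_{\alpha-\ve_n}=(t_0+t_1)R_\alpha-t_0t_1R_{\alpha+\ve_n}$. Now use $\langle\ve_n,\rho\rangle=\frac12$.
\end{proof}

Define vectors $\eta_j\in\ZZ^n$ by
\[
(\eta_1,\dots,\eta_{2n})=\begin{cases}(\ve_1,\dots,\ve_n,-\ve_n,\dots,-\ve_1)&\text{in Cases 1, 2 and 4,}\\ (\ve_1,\ve_1,\ve_2,\ve_2,\dots,\ve_n,\ve_n)&\text{in Case 3,}\end{cases}
\]
and let $j'$ be the index other than $j$ with $\eta_{j'}=\pm\eta_j$. In all cases the variables $y$ can be listed as $y_j=q^{n+1/2-j-\langle\eta_j,\rho\rangle}x^{\eta_j}$. For $1\le r\le 2n$ put
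\[
E_r=q^{\langle 1^r,\rho_2\rangle}P^{(2n)}_{1^r}(y;q^{-1})=q^{r(2n-r)/2}\,e_r(y),
\]
where $e_r$ is the elementary symmetric polynomial. Since $E_r$ is $W$-invariant, it can be moved inside the sum defining $R_\mu$. This gives
\begin{equation}\label{mult}
E_rU_\mu=\sum_{S\subset\{1,\dots,2n\},\ |S|=r}q^{\inv(S)}\,U_{\mu+\eta_S},\qquad \eta_S=\sum_{j\in S}\eta_j,
\end{equation}
where $\inv(S)=\sum_{j\in S}(2n-j)-\binom r2$ is the number of pairs $j<l$ with $j\in S$ and $l\notin S$.

\subsection{$p$-adic representation theory}
A \emph{lattice} is the $\OO$-span of a basis of $\FF^{2n}$, and $L_0=\OO^{2n}$. Note that $\sigma^2$ is a unit scalar. Bars on scalars are to be ignored except in Case 2.

\begin{definition}
Let $\alpha\in\ZZ^n$. A basis $v_1,\dots,v_{2n}$ is an \textbf{$\alpha$-basis} if, for $1\le i\le n$:

\noindent\textbf{Cases 1, 2, 4:} $\sigma v_i=\varpi^{-\alpha_i}v_{2n+1-i}$.

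\noindent\textbf{Case 3:} $\omega(v_{2i-1},v_{2i})=\varpi^{-\alpha_i}$, and vectors from different pairs are orthogonal.

\noindent A lattice has \textbf{type} $\mu\in\Lambda$ if it is spanned by a $\mu$-basis.
\end{definition}

An $\alpha$-basis spans a lattice of type $\alpha^+$. Indeed, we may permute the pairs $(v_j,v_{j'})$, and outside Case 3 we may negate $\alpha_i$ by replacing $(v_i,v_{i'})$ with $(v_{i'},\sigma^2v_i)$. Directly from the definition,
\begin{equation}\label{shift}
\text{dividing $v_j$ by $\varpi$ turns an $\alpha$-basis into an $(\alpha+\eta_j)$-basis.}
\end{equation}
Given $\mu\in\Lambda$ we write $d_j=\langle\mu,\eta_j\rangle$, so that $d_1\ge\dots\ge d_{2n}$. Outside Case 3, a $\mu$-basis satisfies $v_{j'}=\varpi^{d_j}\sigma^{\pm1}v_j$ for all $j$, with the plus sign when $j\le n$. Hence a lattice $L$ of type $\mu$ has
\begin{equation}\label{quot}
(L+\sigma L)/L\cong\bigoplus_{i}\OO/\varpi^{\mu_i}\OO .
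\end{equation}

The next lemma is the known classification of $K$-orbits on $G/H$ \cite{O,HS}.

\begin{lemma}\label{orbits}
Every lattice has a unique type, and the lattices of a given type form one $H$-orbit. There is a finite subset of $\ZZ^n$ that contains the difference of the types of $L'$ and $L$ whenever $L\subset L'\subset\varpi^{-1}L$.
\end{lemma}

\begin{proof}
We first show that every lattice $L$ has a type.

\textbf{Case 3.} This is the normal form of an alternating matrix over a principal ideal domain.

\textbf{Cases 1, 2, 4.} We treat lattices in any $\sigma$-stable space of dimension $2m$ (on which $\sigma$ has eigenspaces of equal dimension in Case 4), by induction on $m$. Let $d\ge0$ be the least integer such that $\tau=\varpi^d\sigma$ maps $L$ into itself.

If $d=0$, we need $v_1,\dots,v_m$ such that the $v_i$ and $\sigma v_i$ form a basis of $L$. In Case 1, take a basis of $L$ over $\OO[\sigma]$, which is the ring of integers of $E$. In Cases 2 and 4, since $2$ is a unit, $L$ is the direct sum of the subgroups where $\sigma=1$ and $\sigma=-1$; in Case 2 they are exchanged by $\sqrt a$. So $L$ has an $\OO$-basis $f_1^\pm,\dots,f_m^\pm$ with $\sigma f_i^\pm=\pm f_i^\pm$, and we take $v_i=f_i^++f_i^-$.

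If $d>0$, choose $v\in L$ and a linear form $\phi:L\to\OO$ with $\phi(\tau v)=1$. The linear map $\psi(u)=\big(\phi(u),\overline{\phi(\tau u)}\big)$ satisfies $\psi(v)=(\phi(v),1)$ and $\psi(\tau v)\equiv(1,0)\bmod\varpi$. Therefore $L=\OO v\oplus\OO\tau v\oplus\ker\psi$. Since $\tau^2$ is a scalar, $\ker\psi$ is $\tau$-stable, and the inductive hypothesis applies to it.

In all cases, if $L$ has type $\mu$, then the matrix of $\sigma$ or $\omega$ in any basis of $L$ has elementary divisors $\varpi^{-d_j}$. So the type is unique. Every type occurs, by \eqref{shift}. The group $H$ preserves types and contains the linear map between any two $\mu$-bases. Finally, the least valuation of a $j\times j$ minor of the matrix is $-(d_1+\dots+d_j)$. By the Cauchy-Binet formula it changes by at most $2j$ when $L$ is replaced by $L'$.
\end{proof}

For weakly decreasing $\lambda\in\ZZ^{2n}$, say that $L'$ is in \emph{position $\lambda$} from $L$ if $L'$ has a basis $(b_j)$ such that $(\varpi^{\lambda_j}b_j)$ is a basis of $L$. On formal linear combinations of lattices, the Hecke operator $C_\lambda$ sends $L$ to the sum of all such $L'$. We quote the Satake isomorphism in the following form.

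\begin{theorem}[{\cite[Ch.~V, \S\S2--3]{M}}]\label{satake}
The $C_\lambda$ form a basis of a commutative algebra. The map $C_\lambda\mapsto q^{\langle\lambda,\rho_2\rangle}P^{(2n)}_\lambda(\,\cdot\,;q^{-1})$ is an isomorphism from it to the algebra of symmetric Laurent polynomials in $2n$ variables.
\end{theorem}

The $C_\lambda$ commute with $H$, so they act on formal linear combinations of $H$-orbits. We identify this vector space with $\mathcal A$ by matching the orbit of type $\mu$ with $U_\mu$. Thus, for any $L$ of type $\mu$,
\begin{equation}\label{action}
C_\lambda U_\mu=\sum_{L'\text{ in position $\lambda$ from }L}U_{\operatorname{type}(L')} .
\end{equation}

\section{Main Results}

We will show that $C_{1^r}$ is multiplication by $E_r$; Theorem \ref{main} then follows by integrating \eqref{action}.

Fix a lattice $L$ with a $\mu$-basis $(v_j)$, where $\mu\in\Lambda$. The lattices $L'$ in position $1^r$ from $L$ correspond to the $r$-dimensional subspaces $\varpi L'/\varpi L$ of $L/\varpi L$. Each subspace has a unique reduced echelon basis
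\[
u_j=v_j+\sum_{l>j,\ l\notin S}c_{jl}v_l\qquad(j\in S),
\]
with coefficients taken modulo $\varpi$. Exactly $q^{\inv(S)}$ subspaces have pivot set $S$, which is the coefficient in \eqref{mult}. To find the type of $L'$ we move the $u_j$ into a $\mu$-basis.

\begin{lemma}\label{exchange}
Let $u=v_j+\sum_lc_lv_l$, where $c_l\in\OO$ and $c_l=0$ for $l\le j$. In Cases 1, 2 and 4, assume that $d_j\ne0$ or $c_{j'}=0$.
\begin{enumerate}
\item $L$ has a $\mu$-basis whose $j$-th member is $u$.
\item If $c_l=0$ for all $l\ne j'$ with $d_l=d_j$, then its other members can be taken congruent to the old ones modulo $\varpi L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $v_j$ by $u$, and adjust the other vectors as follows.

\textbf{Cases 1, 2, 4.} Replace $v_{j'}=\varpi^{d_j}\sigma^{\pm1}v_j$ by
\[
\varpi^{d_j}\sigma^{\pm1}u=v_{j'}+\sum_{l>j}(\text{unit})\,\bar c_l\,\varpi^{d_j-d_l}\,v_{l'} .
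\]
The change of basis is integral, with determinant $1-(\text{unit})\,c_{j'}\bar c_{j'}\varpi^{2d_j}$. If $c_{j'}\neq0$, then $j<j'$ and $d_j\ne0$, so $d_j>0$. The determinant is therefore a unit, and the term $l=j'$ of the sum vanishes modulo $\varpi$. Both claims follow.

\textbf{Case 3.} Keep $v_{j'}$, noting that $\omega(u,v_{j'})=\omega(v_j,v_{j'})$. For $l\notin\{j,j'\}$, replace $v_{l'}$ by
\[
v_{l'}-\frac{\omega(u,v_{l'})}{\omega(u,v_{j'})}\,v_{j'}=v_{l'}\pm c_l\,\varpi^{d_j-d_l}\,v_{j'} .
\]
These vectors lie in $L$, are orthogonal to $u$ and $v_{j'}$, and pair with each other as before. Together with $u$ and $v_{j'}$ they span $L$. Again both claims follow.
\end{proof}

The \emph{gaps} of $\mu\in\Lambda$ are the numbers $\mu_i-\mu_{i+1}$ for $1\le i\le n$, where $\mu_{n+1}=-\infty$ in Case 3 and $\mu_{n+1}=0$ otherwise.

\begin{proposition}\label{deep}
If all gaps of $\mu$ are at least $2$, then $C_{1^r}U_\mu=E_rU_\mu$ for every $r$.
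\end{proposition}

\begin{proof}
The $d_j$ are distinct and nonzero in Cases 1, 2 and 4. In Case 3 the only coincidences are $d_j=d_{j'}$. So, given a subspace with pivot set $S$, we may apply Lemma \ref{exchange}(2) to each $j\in S$ in turn. The result is a $\mu$-basis of $L$ whose $j$-th member is congruent to $u_j$ for every $j\in S$. By \eqref{shift}, $L'$ has a $(\mu+\eta_S)$-basis, and $\mu+\eta_S\in\Lambda$. Hence \eqref{action} agrees with \eqref{mult}.
\end{proof}

\begin{proposition}\label{lines}
We have $C_{1}U_\mu=E_1U_\mu$ for every $\mu\in\Lambda$, where $C_1=C_{(1,0,\dots,0)}$.
\end{proposition}

\begin{proof}
We compare the $q^{2n-j}$ lines with pivot $j$ to the term $q^{2n-j}U_{\mu+\eta_j}$ of \eqref{mult}. Suppose first that we are in Case 3 or that $d_j\neq0$. By Lemma \ref{exchange}(1) and \eqref{shift}, each of these lines gives a lattice of type $(\mu+\eta_j)^+$. By Lemma \ref{poly}(2), $U_{\mu+\eta_j}=U_{(\mu+\eta_j)^+}$. So the two contributions agree.

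It remains to treat, in Cases 1, 2 and 4, the pivots in $J=\{n-m+1,\dots,n+m\}$, where $m\geq1$ is the number of zero parts of $\mu$. Put $\nu=\mu+\ve_{n-m+1}$. By Lemma \ref{poly}(2) and (3), for $j\in J$,
\[
U_{\mu+\eta_j}=\begin{cases}U_\nu&\text{if }j\le n,\\ \kappa U_\mu+(1-\kappa)U_\nu&\text{if }j>n.\end{cases}
\]
We must therefore show that exactly
\begin{equation}\label{count}
\kappa\sum_{j=n+1}^{n+m}q^{2n-j}=q^{n-m}\cdot\kappa\,\frac{q^m-1}{q-1}
\end{equation}
of the lines with pivot in $J$ give type $\mu$, and that the others give type $\nu$.

Let $M$ be the $\OO$-span of the $v_l$ with $l\in J$, so that $\sigma M=M$. A line with pivot $j\in J$ has echelon vector $u+z$, where $u\in M$ and $z$ is one of the $q^{n-m}$ combinations of the $v_l$ with $l>n+m$. Applying Lemma \ref{exchange}(2) to $v_j+z$ gives an element of $H$ that preserves $L$ and sends $u$ to $u+z$ modulo $\varpi L$. So the type does not depend on $z$, and we take $z=0$.

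Then $L'$ is obtained by replacing the summand $M$ of $L$ with $M'=M+\OO\varpi^{-1}u$. The module $(M'+\sigma M')/M'$ is zero if $u$ spans a $\sigma$-stable line of $M/\varpi M$, and has length one otherwise. By Lemma \ref{orbits} and \eqref{quot} in dimension $2m$, the type of $M'$ is accordingly $0$ or $(1,0,\dots,0)$. Thus the type of $L'$ is accordingly $\mu$ or $\nu$. We count the stable lines in $M/\varpi M$.

\textbf{Case 1.} There are none, because $\sigma^2=a$ is not a square modulo $\varpi$.

\textbf{Case 2.} There are $p^{2m}-1$ nonzero fixed vectors. A stable line through $v$ contains one of them, namely $v+\sigma v$ or $\sqrt a\,v$, and hence exactly $p-1$. So there are $(p^{2m}-1)/(p-1)$ stable lines.

\textbf{Case 4.} They are the lines in the two eigenspaces, so there are $2(p^m-1)/(p-1)$.

In each case the number is $\kappa(q^m-1)/(q-1)$, as \eqref{count} requires.
\end{proof}

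These two propositions determine all the operators. Say that a linear operator $D$ on $\mathcal A$ has \emph{steps in} a set $X\subset\ZZ^n$ if
\[
DU_\mu=\sum_{\delta\in X}D(\mu,\delta)\,U_{\mu+\delta}\qquad(\mu\in\Lambda),
\]
where $D(\mu,\delta)$ is understood to be zero unless $\delta\in X$ and $\mu,\mu+\delta\in\Lambda$. The next proof compares top coefficients, much as in Berezin's classical argument for differential operators that commute with a Laplacian.

\begin{lemma}\label{unique}
Let $B$ have steps in $Y=\{0,\pm\ve_1,\dots,\pm\ve_n\}$, with $B(\mu,\ve_k)\ne0$ whenever $\mu,\mu+\ve_k\in\Lambda$. Let $D$ commute with $B$ and have steps in a finite set $X$. If $DU_\mu=0$ whenever all gaps of $\mu$ are at least $2$, then $D=0$.
\end{lemma}

\begin{proof}
Call $\mu\in\Lambda$ \emph{$(k,N)$-deep} if its first $k$ gaps are at least $N$. Let $X_k$ be the set of $\delta\in X$ such that, for every $N$, some $(k,N)$-deep $\mu$ has $D(\mu,\delta)\ne0$. By hypothesis $X_n$ is empty, and we want $X_0$ to be empty. So it is enough to show that $X_{k-1}\ne\emptyset$ implies $X_k\neq\emptyset$.

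Choose $\delta\in X_{k-1}$ with $\delta_k$ maximal. Let $N$ be large, and let $\mu$ be $(k-1,N)$-deep with $D(\mu,\delta)\neq0$. Adding $\ve_k$ raises the $k$-th gap by one, lowers the $(k-1)$-st by one if $k>1$, and changes no other. Hence $\mu+\ve_k$ and $\mu+\delta+\ve_k$ lie in $\Lambda$.

Compare the coefficients of $U_{\mu+\delta+\ve_k}$ in $BDU_\mu=DBU_\mu$. On either side, a step $\eta\in Y$ of $B$ is paired with the step $\delta'=\delta+\ve_k-\eta$ of $D$, taken from $\mu$ or from $\mu+\eta$. If $\eta\ne\ve_k$, then $\delta'_k>\delta_k$, so $\delta'\notin X_{k-1}$ and the term vanishes because $N$ is large. What remains is
\[
B(\mu+\delta,\ve_k)\,D(\mu,\delta)=B(\mu,\ve_k)\,D(\mu+\ve_k,\delta).
\]
Thus $D(\mu+\ve_k,\delta)\ne0$.

Now start from a $(k-1,2N)$-deep $\mu$ with $D(\mu,\delta)\ne0$, and apply this $N$ times. We get $D(\mu+N\ve_k,\delta)\ne0$, and $\mu+N\ve_k$ is $(k,N)$-deep. Since $N$ can be arbitrarily large, $\delta\in X_k$.
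\end{proof}

\begin{proposition}\label{module}
For every $\lambda$, the operator $C_\lambda$ acts on $\mathcal A$ as multiplication by $q^{\langle\lambda,\rho_2\rangle}P^{(2n)}_\lambda(y;q^{-1})$.
\end{proposition}

\begin{proof}
Symmetric Laurent polynomials are generated by $e_1,\dots,e_{2n}$ and $e_{2n}^{-1}$. By Theorem \ref{satake}, it therefore suffices to show that $D=C_{1^r}-E_r$ is zero. We apply Lemma \ref{unique} with $B=C_1$.

The types found in the proof of Proposition \ref{lines} all lie in $\mu+Y$. By \eqref{shift}, the type $\mu+\ve_k$ occurs whenever it lies in $\Lambda$. So $B$ has the required form. It commutes with $C_{1^r}$ by Theorem \ref{satake}, and with $E_r$ because $B=E_1$. Hence it commutes with $D$.

The operator $C_{1^r}$ has steps in a finite set by Lemma \ref{orbits}. For $E_r$, note that $(\mu+\eta_S)^+\le\mu+\eta_S^+$. By \eqref{mult} and Lemma \ref{poly}(1), each of its steps $\delta$ lies in one of the finite intervals $\eta_S\le\delta\le\eta_S^+$. The last hypothesis of Lemma \ref{unique} is Proposition \ref{deep}.
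\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\nu=(-\mu)^+$, so that $Q_\nu(x)=Q_\mu(x^{-1})$, $V_\nu=V_\mu$ and $\langle\nu,\rho\rangle=\langle\mu,\rho\rangle$. Up to signs and reordering, the rows of $g$ form a $(-\mu)$-basis:

\textbf{Cases 1, 2, 4.} The rows of the identity matrix in Case 1, and those of $k_0$ in Cases 2 and 4, form a $0$-basis up to signs. Left multiplication by $g_\mu$ divides row $2n+1-i$ by $\varpi^{\mu_i}$, and \eqref{shift} applies.

\textbf{Case 3.} Rows $n+1-i$ and $2n+1-i$ of $g_{-\mu}$ pair to $\varpi^{\mu_i}$, and different pairs are orthogonal.

So $L=L_0g$ has type $\nu$, and $L_0$ has type $0$. By Lemma \ref{orbits}, the map $h\mapsto L_0h^{-1}$ is a bijection from $H/(H\cap K)$ to the set of lattices of type $0$. Also $c_\lambda(gh)=1$ exactly when $L_0$ is in position $\lambda$ from $L_0gh$, that is, when $L_0h^{-1}$ is in position $\lambda$ from $L$. Therefore
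\begin{equation}\label{volume}
\int_Hc_\lambda(gh)\,dh=\#\{L'\text{ of type $0$ in position $\lambda$ from }L\}.
\end{equation}

For $\xi\in\Lambda$, Lemma \ref{poly}(1) and orthogonality show that $\int_TU_\xi\,\Delta\,dT$ is $1$ if $\xi=0$ and $0$ otherwise. By \eqref{action} and Proposition \ref{module}, the number \eqref{volume} thus equals
\[
\int_T(C_\lambda U_\nu)\,\Delta\,dT=q^{\langle\lambda,\rho_2\rangle-\langle\mu,\rho\rangle}\,V_\mu\int_TP^{(2n)}_\lambda(y;q^{-1})\,Q_\mu(x^{-1})\,\Delta\,dT .
\]
Since $1/Z=V_0$, this is \eqref{identity}.
\end{proof}

\begin{remarks}
(1) Proposition \ref{module} says that $L\mapsto U_{\operatorname{type}(L)}(x)/V_0$ is a Hecke eigenfunction for every $x$. The explicit spherical functions of \cite{O,HS} for these spaces are thus a consequence of the argument.

(2) In Cases 1, 2 and 4, the expansion of $E_1U_\mu$ found in Proposition \ref{lines} is a specialization of a Pieri rule of van Diejen and Emsiz \cite[Appendix A]{DE}.

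(3) In the notation of \cite{V}, the equation $k_0\cdot s_0=d_0$ is our condition on the rows of $k_0$, with the plus sign in Case 2 and the minus sign in Case 4. The proof in \cite{V} gives the name $k_0$ to the inverse matrix, and correspondingly arrives at $\int_Hc_\lambda(g_\mu k_0^{-1}h)\,dh$. This is the same integral as ours.
\end{remarks}

\section{Generalized integral identity}

We end with an application to \textbf{Case 1}. For partitions $\lambda$ and $\mu$ as in Theorem \ref{main}, let $I_{\lambda\mu}(t)$ be the left side of \eqref{identity} with $p^{-1}$ replaced by a variable $t$. It is $V_0/V_\mu$ times the coefficient of $Q_\mu$ in $P_\lambda(y;t)$. Since the $R_\nu$ have coefficients polynomial in $t$, it is a rational function of $t$. The following is the main step in \cite[Theorem 1.6]{V}, where it is proved by estimating measures of intersections of double cosets.

\begin{proposition}
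Suppose that the Littlewood-Richardson coefficient $c^\lambda_{\mu\beta}$ is zero for every partition $\beta$ whose parts have even multiplicities. Then $I_{\lambda\mu}(t)=0$.
\end{proposition}

\begin{proof}
Otherwise $I_{\lambda\mu}(p^{-1})\ne0$ for some odd prime $p$. Take $F=\mathbb Q_p$. By \eqref{identity} and \eqref{volume}, a lattice $L$ of type $\mu$ lies in a $\sigma$-stable lattice $L'$ such that $L'/L$ has invariants $\lambda$. The submodule $(L+\sigma L)/L$ has invariants $\mu$, by \eqref{quot}. The quotient $L'/(L+\sigma L)$ is a module over the integers of $E$, so its invariants $\beta$ over $\OO$ have even multiplicities. The existence of such a submodule forces $c^\lambda_{\mu\beta}\ne0$ \cite[Ch.~II, (4.3)]{M}, a contradiction.
\end{proof}

As observed in \cite{V}, when $\lambda$ has at most $n$ parts the converse follows by setting $t=0$ and using Littlewood's branching rule for the symplectic group.

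\begin{thebibliography}{99}

\bibitem{CZ1} M. Corato-Zanarella, \emph{Spherical functions of symmetric forms and a conjecture of Hironaka}, arXiv:2311.00147.

\bibitem{CZ2} M. Corato-Zanarella, \emph{Spherical functions on symmetric spaces of Friedberg-Jacquet type}, arXiv:2311.00148.

\bibitem{DE} J. F. van Diejen and E. Emsiz, \emph{The semi-infinite $q$-boson system with boundary interaction}, arXiv:1308.2242.

\bibitem{HS} Y. Hironaka and F. Sato, \emph{Spherical functions and local densities of alternating forms}, Amer. J. Math. \textbf{110} (1988), 473--512.

\bibitem{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{M2} I. G. Macdonald, \emph{Orthogonal polynomials associated with root systems}, S\'em. Lothar. Combin. \textbf{45} (2000), Art. B45a.

\bibitem{O} O. Offen, \emph{Relative spherical functions on $\wp$-adic symmetric spaces (three cases)}, Pacific J. Math. \textbf{215} (2004), 97--149.

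\bibitem{RV} E. M. Rains and M. Vazirani, \emph{Vanishing integrals of Macdonald and Koornwinder polynomials}, Transform. Groups \textbf{12} (2007), 725--759.

\bibitem{S} Y. Sakellaridis, \emph{Spherical functions on spherical varieties}, Amer. J. Math. \textbf{135} (2013), 1291--1381.

\bibitem{V1} V. Venkateswaran, \emph{Vanishing integrals for Hall-Littlewood polynomials}, arXiv:1011.4734.

\bibitem{V} V. Venkateswaran, \emph{A $p$-adic interpretation of some integral identities for Hall-Littlewood polynomials}, arXiv:1407.3755.

\end{thebibliography}

\end{document}
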